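\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[a4paper,margin=2.3cm]{geometry}

\DeclareMathOperator{\diver}{div}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\pat}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vw}{\boldsymbol w}
\newcommand{\vm}{\boldsymbol m}
\newcommand{\vg}{\boldsymbol g}
\newcommand{\vf}{\boldsymbol f}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\vN}{\boldsymbol N}
\newcommand{\vl}{\boldsymbol\ell}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\vphi}{\boldsymbol\varphi}

\newtheorem{theorem}{Theorem}[section]
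\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Return to Rest of a Pendulum Containing\\
a Compressible Fluid: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galdi, M\'acha, Ne\v casov\'a and She showed that a physical pendulum
containing a viscous barotropic gas comes to rest, provided only one steady
state has energy not exceeding the initial one. We give a short proof of this
theorem, for all renormalized weak solutions of finite energy and all adiabatic
exponents $\gamma>3/2$. A single interior estimate excludes both oscillations
of the density and concentrations of the pressure. Higher integrability of the
density, the Bogovskii operator, the div-curl lemma and Young measures are not
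needed. As a by-product, the cavity may be any bounded domain, and the density
converges strongly in $L^q$ for every $q<\gamma$.
\end{abstract}

\section{Introduction}

A viscous fluid enclosed in a rigid body dissipates energy for as long as it
moves relative to the walls, and so it tends to stabilize the motion of the
body. For the long history of this observation and its uses in engineering we
refer to \cite{Ce}. When the fluid is incompressible, rigorous results are
available both for the free body \cite{DGMZ} and for the pendulum \cite{GaMa}.
Free bodies containing a compressible fluid are studied in
\cite{GaMaNe,GaMaNe2}.

The pendulum containing a compressible fluid was treated by {\sc Galdi,
M\'acha, Ne\v casov\'a} and {\sc She} \cite{GMNS}. Their main result
\cite[Theorem 4.4]{GMNS} concerns a Lipschitz cavity and data of arbitrary
size: if exactly one steady state has energy at most that of the data, then
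every weak solution converges to it. The difficulty is to identify the limit of
the pressure along time shifts of the solution, since the energy bounds the
pressure only in $L^1$. In \cite{GMNS} this takes three steps, following
{\sc Feireisl} and {\sc Petzeltov\'a} \cite{FePe}. The Bogovskii operator gives
higher integrability of the density, the div-curl lemma gives an identity
between weak limits, and this identity forces a Young measure to be a Dirac
mass. For a fixed container, {\sc Song} and {\sc Xiong} \cite{SoXi} have
recently used localized test functions built from truncated densities in place
of the div-curl lemma, while keeping the first and third steps.

In this article all three steps are replaced by one inequality,
Lemma~\ref{lem:key}. It comes from testing the momentum equation with a
cut-off of the Newtonian field of $\vr/(k+\vr)-\beta$, where $\vr$ is the
density and $\beta$ is bounded and independent of time. This test function has
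bounded divergence, so the $L^1$ bound on the pressure suffices. With $k=1$ the
inequality gives convergence of the density almost everywhere, and with
$k\to\infty$ it shows that the pressure does not concentrate inside the cavity.
The pressure near the wall never has to be examined, because the limit equation
is an interior one and the energy of the limit is controlled by Fatou's lemma.
Besides Sobolev embeddings and elementary compactness theorems, the only result
we quote is the Calder\'on--Zygmund estimate.

Two short lemmas deal with the body. Lemma~\ref{lem:omega} shows that its
angular velocity is uniformly continuous. Lemma~\ref{lem:rigid} shows that it
cannot keep swinging with the gas frozen inside, a point that is not argued
separately in \cite{GMNS}. The outcome is Theorem~\ref{th:main}, which contains
\cite[Theorem 4.4]{GMNS}.

The devices we use have well-known origins. Localized Newtonian fields of
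functions of the density are the test functions of {\sc Lions} \cite{Li}, and
bounded functions of the density play this role in \cite{FeNoPe} and
\cite{SoXi}. The use of a monotone product such as \eqref{eq:mono} to prove
stabilization in a fixed container goes back to {\sc Novotn\'y} and
{\sc Stra\v skraba} \cite{NoSt}. Our contribution is the reduction of the whole
compactness argument to Lemma~\ref{lem:key}, with a comparison density read off
from a weak limit, together with the two lemmas on the body.

Section~\ref{sec:form} contains the equations and the notion of solution.
Steady states and rigid motions are discussed in Section~\ref{sec:steady}, and
the theorem is proved in Section~\ref{sec:global}.

\section{Formulation of the Problem}\label{sec:form}

We work in a frame attached to the body, with origin on the horizontal axis of
rotation and $\ve_3$ along that axis. The cavity is a bounded domain
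$\cC\subset\R^3$, and $\|\cdot\|_q$ is the norm of $L^q(\cC)$. The body enters
only through its moment of inertia $I>0$ about the axis and the first moment
$\vl\in\R^3$ of its mass distribution. The unknowns are the density $\vr$ of
the fluid, its velocity $\vv$ relative to the body, the angular velocity
$\omega\ve_3$, and the gravity $\vg$ as seen from the body. Put
\[
\vxi:=\ve_3\times\vx,\qquad \vu:=\vv+\omega\vxi,\qquad \vm:=\vr\vu,\qquad
\vN(\vr):=\vl+\int_\cC\vr\,\vx\dx .
\]
The equations of motion \cite[Section 2]{GMNS} are
\begin{align}
\pat\vm+\diver(\vv\otimes\vm)+\omega\,\ve_3\times\vm+\nabla p(\vr)
 &=\diver\mathbb S(\vv)+\vr\vg,\label{eq:mom}\\
\pat\vr+\diver(\vr\vv)&=0,\label{eq:cont}\\
\frac{\rm d}{{\rm d}t}\Big(I\omega+\int_\cC\vm\cdot\vxi\dx\Big)
 &=\ve_3\cdot\big(\vN(\vr)\times\vg\big),\label{eq:ang}\\
\dot\vg+\omega\,\ve_3\times\vg&=0,\label{eq:g}
\end{align}
with $\vv=0$ on $\partial\cC$. Here
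\[
p(\vr)=a\vr^\gamma,\qquad
\mathbb S(\vv)=\mu(\nabla\vv+\nabla\vv^\top)
 +(\lambda-\tfrac23\mu)(\diver\vv)\,\mathbb I=\mathbb S(\vu),
\]
where $a,\mu>0$, $\lambda\ge0$ and $\gamma>3/2$. The total energy is
\[
\cE(\vr,\vu,\omega,\vg):=\frac I2\,\omega^2
 +\int_\cC\Big(\frac12\vr|\vu|^2+\frac{p(\vr)}{\gamma-1}\Big)\dx
 -\vN(\vr)\cdot\vg .
\]
For a given mass of fluid, it differs from the energy in \cite{GMNS} by an
additive constant. Of the initial data we retain only the mass $M>0$ of the
fluid, the energy $E_0<\infty$, and the vector $\vg_0\neq0$, which is
orthogonal to $\ve_3$.

\begin{definition}\label{def:weak}
We call $(\vr,\vv,\omega,\vg)$ a renormalized weak solution if $\vr\ge0$,
\[
\vr\in L^\infty(0,T;L^\gamma(\cC)),\quad \vv\in L^2(0,T;W^{1,2}_0(\cC)),\quad
\omega\in L^\infty(0,T),\quad \vg\in W^{1,\infty}(0,T)
\]
for every $T>0$, and the following conditions hold.
\begin{itemize}
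\item Equations \eqref{eq:mom}, \eqref{eq:ang} and \eqref{eq:g} are satisfied
in the sense of distributions, and $\vg(0)=\vg_0$.
\item With $\vr$ and $\vv$ extended by zero outside $\cC$,
\begin{equation}\label{eq:ren}
\pat B(\vr)+\diver(B(\vr)\vv)=\big(B(\vr)-\vr B'(\vr)\big)\diver\vv
\quad\text{in }\mathcal D'((0,\infty)\times\R^3)
\end{equation}
whenever $B\in C^1[0,\infty)$ and $|zB'(z)|\le c\sqrt z$.
\item For almost every $\tau>0$ we have $\int_\cC\vr(\tau)\dx=M$ and
\begin{equation}\label{eq:energy}
\cE(\vr,\vu,\omega,\vg)(\tau)
+\int_0^\tau\!\!\int_\cC\mathbb S(\vv):\nabla\vv\dx\dt\le E_0 .
\end{equation}
\end{itemize}
\end{definition}

The global weak solutions considered in \cite{GMNS} have all these properties.
Note that \eqref{eq:g} gives $\vg(t)\perp\ve_3$ and $|\vg(t)|=|\vg_0|$ for all
$t$.

\begin{remark}\label{rem:times}
The definition determines $\vr$ and $\omega$ only for almost all times. We call
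$t>0$ \emph{regular} if it is a Lebesgue point of
$\vr:(0,\infty)\to L^\gamma(\cC)$; almost every $t$ is regular. Statements
about $\vr(t)$ for \emph{all} $t$ refer, as usual, to the representative that
is weakly continuous in $L^\gamma(\cC)$, which \eqref{eq:cont} provides. For
$\omega$ we shall use the continuous representative found in
Lemma~\ref{lem:omega}.
\end{remark}

\section{Steady states}\label{sec:steady}

By an \emph{equilibrium} we mean a pair $(\vr_s,\vg_s)$, where
$0\le\vr_s\in L^\gamma(\cC)$ has integral $M$, $\vg_s\perp\ve_3$,
$|\vg_s|=|\vg_0|$, and
\begin{equation}\label{eq:steady}
\nabla p(\vr_s)=\vr_s\vg_s\ \text{ in }\mathcal D'(\cC),\qquad
\ve_3\cdot\big(\vN(\vr_s)\times\vg_s\big)=0 .
\end{equation}
Let $\mathscr E$ be the set of equilibria with $\cE(\vr_s,0,0,\vg_s)\le E_0$.
For each equilibrium, $(\vr_s,0,0,\vg_s)$ is plainly a time-independent
renormalized solution of \eqref{eq:mom}--\eqref{eq:g}. Hence the hypothesis of
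\cite[Theorem 4.4]{GMNS}, that just one steady solution has energy at most
$E_0$, implies that $\mathscr E$ has at most one element. We shall not need an
explicit description of the equilibria.

A limit of time shifts of a weak solution will have $\vv=0$, but it is not
obviously steady. This is settled by the next lemma. From now on
$Q:=(0,1)\times\cC$.

\begin{lemma}\label{lem:rigid}
Let $0\le r\in L^\gamma(\cC)$ have positive integral. Suppose that
$\omega,\vg$ are continuous on $[0,1]$ and satisfy \eqref{eq:g}, that
$0\ne\vg\perp\ve_3$, and that
\begin{equation}\label{eq:rigid}
\nabla p(r)=r\,\big(\vg-\dot\omega\,\vxi-\omega^2\ve_3\times\vxi\big)
\quad\text{in }\mathcal D'(Q).
\end{equation}
Then $\vg$ is constant and $\omega=0$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(0,1)$ and test \eqref{eq:rigid} in time with
$\dot\eta$. The left side is independent of $t$ and drops out. Thus the affine
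map
\[
\vx\mapsto\int_0^1\dot\eta\,\vg\dt
+\Big(\int_0^1\ddot\eta\,\omega\dt\Big)\,\ve_3\times\vx
-\Big(\int_0^1\dot\eta\,\omega^2\dt\Big)\,\ve_3\times(\ve_3\times\vx)
\]
vanishes almost everywhere on $\{r>0\}$. This set has positive measure, so the
map vanishes on all of $\R^3$. Its value at $\vx=0$ gives
$\int_0^1\dot\eta\,\vg\dt=0$. Therefore $\vg$ is constant, and
$|\omega|\,|\vg|=|\dot\vg|=0$.
\end{proof}

\section{Global behavior of weak solutions}\label{sec:global}

We fix a renormalized weak solution. Constants $c$ may depend on the data and
on a test function shown as a subscript, but not on time or on the parameters
$n$, $k$, $\beta$ introduced below.

\subsection{Global estimates}

Set $d(t):=\|\nabla\vv(t)\|_2$. Since $\vv(t)\in W^{1,2}_0(\cC)$, we have
$\|\vv\|_6\le c\,d$ and
\[
\int_\cC\mathbb S(\vv):\nabla\vv\dx
=\mu d^2+(\lambda+\tfrac13\mu)\|\diver\vv\|_2^2\ge\mu d^2 .
\]
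The term $\vN(\vr)\cdot\vg$ is bounded by conservation of mass, so
\eqref{eq:energy} yields
\begin{equation}\label{eq:apriori}
d\in L^2(0,\infty),\qquad
|\omega|+\|\vr\|_\gamma+\|\sqrt\vr\,\vu\|_2\le c\quad\text{for a.e. }t.
\end{equation}
In particular, $\vm=\sqrt\vr\,\sqrt\vr\,\vu$ is bounded in
$L^{2\gamma/(\gamma+1)}(\cC)$. We write \eqref{eq:mom} as
\begin{equation}\label{eq:mom2}
\pat\vm+\nabla p(\vr)=\diver\mathbb T+\vf,\qquad
\mathbb T:=\mathbb S(\vv)-\vv\otimes\vm,\quad
\vf:=\vr\vg-\omega\,\ve_3\times\vm,
\end{equation}
and define $s$ by $\frac1s=\frac{\gamma+1}{2\gamma}+\frac16$. The assumption
$\gamma>3/2$ gives $\frac{2\gamma}{\gamma+1}>\frac65$ and $1<s<2$. By
H\"older's inequality,
\begin{equation}\label{eq:bounds}
\|\vm\|_{6/5}+\|p(\vr)\|_1+\|\vf\|_1\le c,\qquad
\|\mathbb T\|_s+\|\vr\vv\|_1\le c\,d\qquad\text{for a.e. }t.
\end{equation}

\begin{lemma}\label{lem:omega}
After a change on a null set, $\omega$ is uniformly continuous on $(0,\infty)$.
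\end{lemma}

\begin{proof}
For $\vphi\in C_c^\infty(\cC)$ let
$F_{\vphi}:=I\omega+\int_\cC\vm\cdot(\vxi-\vphi)\dx$. By \eqref{eq:ang},
\eqref{eq:mom2} and \eqref{eq:bounds},
$|\dot F_{\vphi}|\le c_{\vphi}(1+d)$. Since $d\in L^2(0,\infty)$, each
$F_{\vphi}$ has a uniformly continuous representative. Moreover
$\|F_{\vphi}-I\omega\|_{L^\infty(0,\infty)}\le c\|\vxi-\vphi\|_6$, which can be
made arbitrarily small.
\end{proof}

We shall renormalize only with the functions
\[
b_k(z):=\frac z{k+z}\quad(k\ge1),\qquad b:=b_1,\qquad\text{and}\quad b^2 .
\]
They are increasing and Lipschitz, take values in $[0,1)$, and are admissible
in \eqref{eq:ren}, since $zb_k'=b_k-b_k^2\le\min\{z,1\}$. At a regular time,
$\|\vr\|_\gamma\le c$, and $b(\vr)$ and $b^2(\vr)$ have Lebesgue points. Thus
\eqref{eq:ren} gives, for regular $t<t'$ and $\phi\in C_c^\infty(\R^3)$,
\begin{equation}\label{eq:slow}
\Big|\int_\cC\big(B(\vr(t'))-B(\vr(t))\big)\phi\dx\Big|
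\le c_\phi\|d\|_{L^1(t,t')},\qquad B\in\{b,b^2\}.
\end{equation}

\subsection{Limit of the pressure term}

Let $t_n\to\infty$ be regular times. A subscript $n$ denotes the time shift by
$t_n$, so that $\vr_n(t)=\vr(t_n+t)$, and likewise for the other quantities. By
\eqref{eq:apriori},
\[
\eps_n:=\|d_n\|_{L^2(0,1)}\to0 .
\]
For a function $h$ on $\cC$, consider the gradient of its Newtonian potential,
\[
\cA h(\vx):=\frac1{4\pi}\int_\cC\frac{\vx-\vy}{|\vx-\vy|^3}\,h(\vy)\,{\rm d}y .
\]
Fix a ball $U\supset\overline\cC$. The Calder\'on--Zygmund theorem
\cite[Lemma 7.12 and Theorem 9.9]{GT} states that $\cA$ is bounded from
$L^q(\cC)$ to $W^{1,q}(U)$ for $1<q<\infty$, and that $\diver\cA h=h$ in $\cC$.
By the Sobolev embeddings on $U$,
\begin{equation}\label{eq:A}
\cA:L^2(\cC)\to L^6(\cC)\ \text{ is bounded},\qquad
\cA:L^4(\cC)\to L^\infty(\cC)\ \text{ is compact}.
\end{equation}

\begin{lemma}\label{lem:key}
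Let $k\ge1$, let $\beta:\cC\to[0,1]$ be measurable, and put
$h:=b_k(\vr_n)-\beta$. Then, for every $\zeta\in C_c^\infty(Q)$,
\begin{equation}\label{eq:key}
\Big|\int_Q\zeta\,p(\vr_n)\,h\dx\dt\Big|
\le c_\zeta\Big(\eps_n+\int_0^1\|\cA h(t)\|_\infty\dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vw:=\cA h$. Since $\beta$ does not depend on $t$, convolving
\eqref{eq:ren} for $B=b_k$ with the kernel of $\cA$ gives
\[
\pat\vw=\cA\big(b_k^2(\vr_n)\diver\vv_n\big)
-\sum_{j=1}^3\partial_j\cA\big(b_k(\vr_n)\,\vv_n\cdot\ve_j\big).
\]
As $|h|\le1$ and $0\le b_k\le1$, the bounds on $\cA$ yield, with $s'=s/(s-1)$,
\begin{equation}\label{eq:w}
\|\vw\|_\infty+\|\nabla\vw\|_{s'}\le c,\qquad\|\pat\vw\|_6\le c\,d_n .
\end{equation}
We may use $\zeta\vw$ as a test function in \eqref{eq:mom2}. Indeed,
$\diver(\zeta\vw)=\zeta h+\nabla\zeta\cdot\vw$ is bounded, so the space-time
mollifications of $\zeta\vw$ and their divergences converge boundedly almost
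everywhere. Their gradients converge in $L^2(0,1;L^{s'})$ and their time
derivatives in $L^2(0,1;L^6)$. By \eqref{eq:bounds}, every term passes to the
limit, and we obtain
\begin{align*}
\int_Q\zeta\,p(\vr_n)\,h\dx\dt
={}&\int_Q\big(\mathbb T_n:\nabla(\zeta\vw)-\zeta\,\vm_n\cdot\pat\vw\big)\dx\dt\\
&-\int_Q\big(\vm_n\pat\zeta+p(\vr_n)\nabla\zeta+\zeta\vf_n\big)\cdot\vw\dx\dt .
\end{align*}
By \eqref{eq:bounds} and \eqref{eq:w}, the first integral on the right is
bounded by $c_\zeta\eps_n$ and the second by
$c_\zeta\int_0^1\|\vw\|_\infty\dt$.
\end{proof}

\begin{lemma}\label{lem:compact}
There is a function $0\le r\in L^\gamma(\cC)$, independent of time, such that
along a subsequence
\begin{itemize}
\item[{\rm(i)}] $\vr_n\to r$ almost everywhere in $Q$ and in $L^1(Q)$;
\item[{\rm(ii)}] $p(\vr_n)\to p(r)$ in $L^1_{\rm loc}(Q)$;
\item[{\rm(iii)}] $\vr(t_n)\to r$ in $L^q(\cC)$ for $1\le q<\gamma$.
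\end{itemize}
\end{lemma}

\begin{proof}
Pass to a subsequence such that $\vr(t_n)\to\tilde\vr$ weakly in
$L^\gamma(\cC)$ and $b(\vr(t_n))\to\beta$ weakly$^*$ in $L^\infty(\cC)$. By
concavity,
$b(\vr(t_n))\le b(\tilde\vr)+b'(\tilde\vr)(\vr(t_n)-\tilde\vr)$, whence
$0\le\beta\le b(\tilde\vr)$. We may therefore define
\[
r:=b^{-1}(\beta),
\]
and $0\le r\le\tilde\vr$. In particular, $p(r)\in L^1(\cC)$.

(i) By \eqref{eq:slow}, $h_n(t):=b(\vr_n(t))-b(r)$ tends to zero weakly$^*$ in
$L^\infty(\cC)$ for almost every $t\in(0,1)$. Let $\zeta\in C_c^\infty(Q)$.
Then $\int_\cC\zeta\,p(r)h_n(t)\dx\to0$ and, by \eqref{eq:A},
$\|\cA h_n(t)\|_\infty\to0$. Both quantities are bounded uniformly in $n$ and
$t$. Dominated convergence and \eqref{eq:key} with $k=1$ thus give
\begin{equation}\label{eq:mono}
\int_Q\zeta\,\big(p(\vr_n)-p(r)\big)\big(b(\vr_n)-b(r)\big)\dx\dt\to0 .
\end{equation}
The product of the two differences is nonnegative. Hence it tends to zero in
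$L^1_{\rm loc}(Q)$, and almost everywhere along a subsequence. Since $p$ and
$b$ are strictly increasing, this forces $\vr_n\to r$ almost everywhere. The
bound in $L^\gamma(Q)$ then gives convergence in $L^1(Q)$.

(ii) Now apply \eqref{eq:key} with $0$ in place of $\beta$ and with
$\zeta\ge0$. From $b_k^4(z)\le z/k$ we get
$\|\cA b_k(\vr_n)\|_\infty\le c\,(M/k)^{1/4}$, while $b_k(z)\ge\frac12$ for
$z\ge k$. Therefore
\[
\int_{\{\vr_n>k\}}\zeta\,p(\vr_n)\dx\dt\le c_\zeta\big(\eps_n+k^{-1/4}\big).
\]
On the other hand, $p(\min\{\vr_n,k\})\to p(\min\{r,k\})$ boundedly almost
everywhere, by (i). Hence
\[
\limsup_{n\to\infty}\int_Q\zeta\,|p(\vr_n)-p(r)|\dx\dt
\le c_\zeta k^{-1/4}+\int_{\{r>k\}}\zeta\,p(r)\dx\dt ,
\]
and we let $k\to\infty$.

(iii) Use \eqref{eq:slow} with $B=b^2$ and $\phi=1$ on $\cC$, and then (i):
\[
\|b(\vr(t_n))\|_2^2=\int_Qb^2(\vr_n)\dx\dt+O(\eps_n)\to\|b(r)\|_2^2 .
\]
So the weak convergence $b(\vr(t_n))\to b(r)$ is strong in $L^2(\cC)$. Along a
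subsequence $\vr(t_n)\to r$ almost everywhere, and the bound in
$L^\gamma(\cC)$ gives the claim.
\end{proof}

\subsection{Large-time behavior}

It remains to identify the limit.

\begin{lemma}\label{lem:limit}
Every sequence of regular times $t_n\to\infty$ has a subsequence along which
\[
\vr(t_n)\to r\ \text{ in }L^q(\cC)\ \ (1\le q<\gamma),\qquad
\omega(t_n)\to0,\qquad\vg(t_n)\to\vg_*
\]
for some $(r,\vg_*)\in\mathscr E$. In particular, $\mathscr E$ is not empty.
\end{lemma}

\begin{proof}
Take the subsequence and the function $r$ from Lemma~\ref{lem:compact}. Then
$\int_\cC r\dx=M$. Both $\omega$ and $\vg$ are bounded and uniformly
continuous, by \eqref{eq:apriori}, Lemma~\ref{lem:omega} and \eqref{eq:g}. By
the Arzel\`a--Ascoli theorem we may assume that $\omega_n\to\omega_*$ and
$\vg_n\to\vg_*$ uniformly on $[0,1]$. The limits satisfy \eqref{eq:g},
$\vg_*\perp\ve_3$ and $|\vg_*|=|\vg_0|$. From Lemma~\ref{lem:compact}(i) and
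\eqref{eq:bounds} we get, in $L^1(Q)$,
\[
\vm_n=\vr_n\vv_n+\omega_n\vr_n\vxi\to\omega_*r\,\vxi,\qquad
\mathbb T_n\to0,\qquad
\vf_n\to r\,(\vg_*-\omega_*^2\,\ve_3\times\vxi).
\]
In view of Lemma~\ref{lem:compact}(ii), the limit of \eqref{eq:mom2} is
\eqref{eq:rigid} for $r,\omega_*,\vg_*$. By Lemma~\ref{lem:rigid},
$\omega_*=0$ and $\vg_*$ is constant, so that $\nabla p(r)=r\vg_*$.

It follows that $I\omega_n+\int_\cC\vm_n\cdot\vxi\dx\to0$ in $L^1(0,1)$. Since
$\vN(\vr_n)\to\vN(r)$ in $L^1(0,1)$, the limit of \eqref{eq:ang} is
$\ve_3\cdot(\vN(r)\times\vg_*)=0$. Thus $(r,\vg_*)$ satisfies
\eqref{eq:steady}. Finally, Fatou's lemma and \eqref{eq:energy} give
\[
\cE(r,0,0,\vg_*)\le\liminf_{n\to\infty}\int_0^1\cE(\vr_n,0,0,\vg_n)\dt\le E_0 .
\qedhere
\]
\end{proof}

The main theorem is now immediate.

\begin{theorem}\label{th:main}
Let $\cC$ be a bounded domain and $\gamma>3/2$. Suppose that only one
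equilibrium $(\vr_s,\vg_s)$ satisfies $\cE(\vr_s,0,0,\vg_s)\le E_0$. Then, for
every renormalized weak solution, as $t\to\infty$,
\begin{align*}
\vr(t)&\to\vr_s\quad\text{weakly in }L^\gamma(\cC)
 \text{ and strongly in }L^q(\cC),\ 1\le q<\gamma,\\
\vv(t+\cdot)&\to0\quad\ \text{strongly in }L^2(0,1;W^{1,2}(\cC)),\\
\omega(t)&\to0,\qquad\vg(t)\to\vg_s .
\end{align*}
\end{theorem}

\begin{proof}
The assertion on $\vv$ follows from $d\in L^2(0,\infty)$ and Poincar\'e's
inequality. Since $\mathscr E=\{(\vr_s,\vg_s)\}$, Lemma~\ref{lem:limit} shows
that
\[
\|\vr(t)-\vr_s\|_q+|\omega(t)|+|\vg(t)-\vg_s|\to0
\]
as $t\to\infty$ through regular times. These times are dense, and for the
representatives in Remark~\ref{rem:times} the left side is lower semicontinuous
in $t$. Hence the limit holds through all times. Weak convergence in
$L^\gamma(\cC)$ follows because $\|\vr(t)\|_\gamma\le c$.
\end{proof}

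\begin{remark}
The uniqueness hypothesis was used only in the last proof, and it can be
relaxed. Give $L^\gamma(\cC)$ its weak topology. The curve
$t\mapsto(\vr(t),\vg(t))$ is then continuous and stays in a compact metrizable
set, so its set of limit points as $t\to\infty$ is connected. By
Lemma~\ref{lem:limit} and the density of regular times, this set lies in
$\mathscr E$. If $\mathscr E$ is finite or countable, it is a single point, and
the conclusions of Theorem~\ref{th:main} hold for some
$(\vr_s,\vg_s)\in\mathscr E$, which may depend on the solution.
\end{remark}

\end{document}
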